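\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Non-Existence of Evans Potentials for the $p$-Laplacian]
{Non-Existence of Evans Potentials for the $p$-Laplacian on Manifolds and Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every non-compact parabolic Riemannian manifold carries an Evans potential, i.e., a function which is harmonic outside a compact set and tends to infinity. It has been an open problem whether the same holds for the $p$-Laplacian on $p$-parabolic manifolds. We show that the answer is negative for every $p\neq2$. In each dimension $d\ge2$, we construct a complete manifold of bounded geometry and linear volume growth which is $p$-parabolic for all $1<p<\infty$ and has an Evans potential only for $p=2$. This persists under every bi-Lipschitz change of the metric. We also give a planar graph of degree at most three with the same properties. The obstruction comes from a bound on the flux of a $p$-harmonic function through its level sets.
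\end{abstract}

\maketitle

\section{Introduction}

Harmonic functions which tend to infinity are a classical tool of potential theory. The basic examples are $\log|x|$ in the plane and the potential kernel of the simple random walk on $\mathbb Z^2$. They are named after Evans, who constructed harmonic functions blowing up on a given compact polar set \cite{Eva36}. By work of Kuramochi and Nakai, such a function exists outside a compact subset of every open parabolic Riemann surface \cite{Kur56,Nak62,SN70}. The same is true for parabolic Riemannian manifolds, see Hansen and Netuka \cite{HN13}, and Nachmias and Peres proved it for recurrent locally finite graphs \cite{NP25}. Thus, in the linear theory, parabolicity is equivalent to the existence of an Evans potential.

For the $p$-Laplacian, Valtorta showed that $p$-parabolicity is equivalent to the existence of a $p$-\emph{super}harmonic function near infinity which tends to infinity \cite{Val12}, and Mari and Valtorta extended this to a larger class of operators \cite{MV13}. Whether the function can be chosen $p$-harmonic is the nonlinear Evans problem. It is raised in \cite{Val12}, see also the survey \cite{MP19}. The answer is positive under additional hypotheses such as rotational symmetry or a Harnack inequality on the ends \cite{Val12}. Moreover, Kilpel\"ainen extended the original theorem of Evans to closed sets of zero $p$-capacity in $\R^d$ \cite{Kil99}. To our knowledge, the general problem has not been decided for any $p\ne2$. It also arises for Hardy inequalities, since proper $p$-harmonic functions are the input of the supersolution construction of optimal weights in \cite{DP16,Fis22}, see \cite{DKP26} for recent work based on Green potentials.

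In this paper we solve the problem in the negative for all $p\neq2$ and in all dimensions $d\geq 2$. A single manifold serves for all exponents. It has bounded geometry and one end, and its balls of radius $r\geq1$ have volume comparable to $r$. This is the smallest growth that a non-compact manifold of bounded geometry can have. The manifold is modelled on a planar graph, which shows that the theorem of Nachmias and Peres does not extend to any $p\ne2$ either.

The proof starts from the idea behind the optimality criterion of Hake, Keller and Pogorzelski \cite{HKP26}. Building on an identity from \cite{KPP18}, they control the flux of a proper harmonic function through all its level sets by the flux through one of them, and they use this in place of a bounded oscillation hypothesis. We turn a quasilinear version of this principle into an obstruction. It bounds the current through every edge of a graph and every tube of a manifold, and we build a space on which a $p$-harmonic function with bounded currents cannot tend to infinity. The closest earlier counterexamples concern linear theories without symmetry. They are due to Ancona \cite{Anc02} and to Hansen and Netuka \cite{HN13}, whose example also lives on a ladder. In our example, the lack of symmetry is produced by the nonlinearity itself.

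\section{Main results}

We begin by fixing the setting. For background on nonlinear potential theory, we refer to \cite{HKM93}. Throughout, $1<p<\infty$ and
\[
q=p-1,\qquad t\sg{r}=|t|^r\sgn t\quad\text{for } t\in\R,\ r>0.
\]

A \emph{manifold} is a smooth, connected, complete, non-compact Riemannian manifold without boundary. A function $u$ is \emph{$p$-harmonic} on an open set $\Omega$ if $u\in W^{1,p}_{\mathrm{loc}}(\Omega)$ and
\begin{equation}\label{eq:weak}
\int|\nabla u|^{p-2}\langle\nabla u,\nabla\varphi\rangle=0
\end{equation}
for all Lipschitz functions $\varphi$ with compact support in $\Omega$. We always take the $C^1$ representative of $u$.

A \emph{graph} over a countably infinite set $X$ is a symmetric function $b\colon X\times X\to[0,\infty)$ with zero diagonal. Its edges are the pairs with $b(x,y)>0$. All graphs are assumed to be connected and locally finite. A function $u\colon X\to\R$ is \emph{$p$-harmonic} at $x$ if
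\[
\cL_pu(x):=\sum_{y\in X}b(x,y)\big(u(x)-u(y)\big)\sg{q}=0.
\]
To treat both settings at once, we regard each edge as a unit interval carrying $b(x,y)$ times Lebesgue measure, and we extend $u$ linearly to the edges. The left hand side of \eqref{eq:weak} then equals $\sum_X\varphi\,\cL_pu$.

A manifold or graph is \emph{$p$-parabolic} if there are compactly supported Lipschitz functions $0\le\eta_k\le1$ with $\int|\nabla\eta_k|^p\to0$ such that every compact set lies in $\{\eta_k=1\}$ for large $k$. An \emph{Evans potential} for the $p$-Laplacian is a function which is $p$-harmonic outside some compact set $K$ and tends to $+\infty$ at infinity. Usually $K$ is prescribed and the function is required to vanish on $\partial K$. We impose neither condition, which makes non-existence a stronger statement.

Our main result is the following.

\begin{theorem}\label{thm:manifold}
For every $d\ge2$, there is a $d$-dimensional manifold $(M,g)$ with one end, bounded curvature, positive injectivity radius and
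\[
C^{-1}r\le\vol B_r(x)\le Cr,\qquad x\in M,\ r\ge1,
\]
and there are points $a_n\to\infty$ in $M$, such that the following holds for every Riemannian metric which is bi-Lipschitz equivalent to $g$.
\begin{itemize}
\item[(a)] $M$ is $p$-parabolic for all $1<p<\infty$.
\item[(b)] If $p\ne2$ and $u\ge0$ is $p$-harmonic outside a compact set, then $\limsup_{n\to\infty}u(a_n)<\infty$.
\item[(c)] There is an Evans potential for the $p$-Laplacian if and only if $p=2$.
\end{itemize}
\end{theorem}

\begin{remark}
The theorem includes the conformally invariant case $p=d\geq3$. Since $M$ is volume doubling, it also shows that doubling and bounded geometry together do not suffice for the existence of Evans potentials. The manifold has infinite topological type, and we make no claim about manifolds of finite topological type.
\end{remark}

The discrete counterpart reads as follows.

\begin{theorem}\label{thm:graph}
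There is a planar combinatorial graph $\Gamma$ with one end, vertex degree at most three and $\#B_r(x)\le Cr$ for all $x$ and $r\geq1$, and there are vertices $a_n\to\infty$, such that \emph{(a)}, \emph{(b)} and \emph{(c)} of Theorem~\ref{thm:manifold} hold on $\Gamma$ for all edge weights $b$ which are bounded above and away from zero.
\end{theorem}

For symmetric linear elliptic operators with a Green function $G$, Ancona proved that there is a positive solution $u$ with $G/u\to0$ at infinity \cite{Anc02}. This provides the pair of solutions needed for the optimal Hardy weights of \cite{DFP14}. The analogous statement for the $p$-Laplacian on graphs is false.

\begin{corollary}\label{cor:ancona}
There is a graph with unit weights and degree at most three which is not $p$-parabolic for any $p$ and has the following property. If $p\ne2$ and $f,u>0$ are $p$-harmonic outside a finite set, then $f/u$ does not tend to zero at infinity.
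\end{corollary}

Let us explain the mechanism. Attach a new vertex to two old ones by very long paths of lengths $L$ and $L/\delta$. If no current enters at the new vertex, then its voltage is the average of the two old voltages with weights in the ratio $1:\delta$. If a current does enter, then it splits essentially in the ratio $1:\delta^{q}$. For $p=2$, the two ratios agree. For $p\neq2$, repeating the step produces a vertex which takes its voltage almost entirely from one terminal and sends its current almost entirely to another. We arrange that $a_{n+1}$ takes its voltage from $a_n$, while for infinitely many $n$ it sends its current elsewhere. To raise the voltage along $(a_n)$, one would then have to feed in unbounded currents from infinity. This is excluded by the next theorem.

\begin{theorem}\label{thm:flux}
On a $p$-parabolic manifold or graph, let $u\ge0$ be $p$-harmonic outside a compact set $K$. Let $0\le\chi\le1$ be a Lipschitz function which vanishes near $K$ and equals $1$ outside a compact set $K'$. Then, for $0\le s<t$,
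\[
\int_{\{s<u<t\}\setminus K'}|\nabla u|^p\le(t-s)\,\Phi(t),\qquad\text{where }\ \Phi(t)=\int_{\{u<t\}}|\nabla u|^{q}|\nabla\chi| .
\]
Moreover, $\Phi:=\sup_t\Phi(t)<\infty$.
\end{theorem}

\begin{remark}
On a graph, $\int_{\{s<u<t\}}|\nabla u|^p=\int_s^tg_u(\tau)\,d\tau$, where
\[
g_u(t)=\sum_{x,y\in X,\ u(y)<t\le u(x)}b(x,y)\big(u(x)-u(y)\big)^{q}
\]
is the flux through the level $t$. For $p=2$, this is the function used in \cite{KPP18,HKP26}. Corresponding identities for $p$-Green functions are classical \cite{Hol90,DP16}, and we regard Theorem~\ref{thm:flux} as a variant of these facts in which parabolicity replaces properness.
\end{remark}

An Evans potential on a graph has constant flux through all high levels. We complement Theorem~\ref{thm:graph} by showing that this can always be achieved up to an arbitrarily small error, if one admits a small charge.

\begin{theorem}\label{thm:almost}
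Let $b$ be a $p$-parabolic graph over $X$, let $o\in X$ and $\eps>0$. Then there is $u\ge0$ with $u(o)=0$ which tends to infinity and satisfies $\cL_pu\ge0$ on $X\setminus\{o\}$ as well as
\[
\sum_{X\setminus\{o\}}\cL_pu\le\eps,\qquad 1\le g_u(t)\le1+\eps\quad\text{for all }t>0.
\]
\end{theorem}

This is a discrete form of the reverse Khas'minskii condition of \cite{Val12} with an additional lower bound on the flux.

\medskip

Section~\ref{sec:flux} contains the proofs of Theorems~\ref{thm:flux} and~\ref{thm:almost}. In Section~\ref{sec:network} we construct the network underlying both examples, and in Section~\ref{sec:states} we estimate currents and voltages on it. Section~\ref{sec:manifold} reduces $p$-harmonic functions on the manifold to the network. These results are combined in Section~\ref{sec:proofs}.

\section{Flux bounds for general manifolds and graphs}\label{sec:flux}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
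The gradient of $\chi$ is supported in a compact set disjoint from $K$, so $\Phi<\infty$. Let $T=\min\{(t-u)_+,t-s\}$. Then $0\le T\le(t-s)1_{\{u<t\}}$ and $\nabla T=-1_{\{s<u<t\}}\nabla u$ almost everywhere. With $\eta_k$ from the definition of $p$-parabolicity, set
\[
E_k(s)=\int_{\{s<u<t\}}\chi\,\eta_k^p\,|\nabla u|^p<\infty .
\]
We test \eqref{eq:weak} with $T\chi\eta_k^p$. Since $u\geq0$ and $\nabla u=0$ almost everywhere on $\{u=0\}$, H\"older's inequality gives
\begin{align*}
E_k(s)&\le(t-s)\Big(\Phi(t)+p\int_{\{u<t\}}\chi\,\eta_k^{q}\,|\nabla u|^{q}|\nabla\eta_k|\Big)\\
&\le(t-s)\Big(\Phi(t)+p\,E_k(0)^{q/p}\,\|\nabla\eta_k\|_p\Big).
\end{align*}
As $q/p<1$, the case $s=0$ shows that $E_k(0)$ is bounded in $k$. The claim follows by letting $k\to\infty$ and using Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
For a finite set $F_n\ni o$, let $w_n$ minimize $\int|\nabla w|^p$ subject to $w(o)=0$ and $w=n$ on $X\setminus F_n$. By $p$-parabolicity, we can choose $F_n$ such that the minimum is at most $\eps2^{-n}$. We have $0\le w_n\le n$. Hence $\mu_n=1_{X\setminus\{o\}}\cL_pw_n$ is non-negative, has finite support and vanishes on $F_n$. Summation by parts gives $n\sum_X\mu_n=\int|\nabla w_n|^p$. So $\mu=\sum_{n\ge1}\mu_n$ has total mass at most $\eps$.

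Let $X_k$ be the ball of radius $k$ about $o$, let $\cL_p^k$ be the $p$-Laplacian of the finite graph induced on $X_k$, and let $x_k$ have distance $k$ from $o$. Minimizing the associated convex and coercive functional, we find $u_k$ with
\[
u_k(o)=0,\qquad\cL^k_pu_k=\mu+1_{\{x_k\}}\quad\text{on }X_k\setminus\{o\}.
\]
If $f(o)=0$ and $\cL_p^kf\le\cL_p^ku_k$ on $X_k\setminus\{o\}$, then $f\le u_k$, as one sees by testing with $(f-u_k)_+$. Thus $u_k\ge0$, and $u_k\ge w_n$ once $X_k$ contains $F_n$ and its neighbors.

Summing the equation over $\{u_k\ge t\}$ shows that the flux of $u_k$ through any level $t>0$ is at most $1+\eps$. In particular, $b(x,y)|u_k(x)-u_k(y)|^q\le1+\eps$ for all $x,y\in X_k$. So a subsequence converges pointwise to some $u\geq0$. This limit satisfies $\cL_pu=\mu$ on $X\setminus\{o\}$ and $\cL_pu(o)=-1-\sum_X\mu$. It tends to infinity since $u\ge w_n$ for all $n$. Finally, summing $\cL_pu$ over the finite set $\{u<t\}$ gives $g_u(t)=1+\sum_{\{u\ge t\}}\mu$.
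\end{proof}

\section{Construction of the network}\label{sec:network}

In this section we define a combinatorial graph $\cN$ whose edges $e$ have integer lengths $\ell_e$. The construction does not depend on $p$.

The vertices $v_0,v_1,v_2,\dots$ are added one at a time. For $j\ge1$, the vertex $v_j$ is joined to one or two earlier vertices. Such an edge $e$ is said to have \emph{index} $j$. We write $e^+=v_j$ and denote its earlier endpoint by $e^-$. We set
\[
\Lambda_j=2+\sum_{e\text{ of index}\le j}\ell_e,\qquad L_j=\Lambda_{j-1}^{\,j+1}.
\]
One edge of index $j$ is called the \emph{main edge} of $v_j$, and it has length $L_j$.

We start with $z_0=a_1=v_0$. For $n=1,2,\dots$, we perform the following steps.
\begin{enumerate}
\item Add a vertex $z_n$ with main edge to $z_{n-1}$. If $z_n=v_j$, put $m_n=2^n\Lambda_j$.
\item Put
\begin{align*}
(x_0,y_0)&=(z_n,a_n),& k&=m_n^{\,n-1}&&\text{if $n$ is odd,}\\
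(x_0,y_0)&=(a_n,z_n),& k&=m_n^{\,n+1}&&\text{if $n$ is even.}
\end{align*}
\item Add vertices $x_1,y_1,x_2,y_2,\dots,x_k,y_k$ in this order. The main edge of $x_i$ leads to $x_{i-1}$ and that of $y_i$ leads to $y_{i-1}$. In addition, if $y_i=v_j$, join $y_i$ to $x_i$ by an edge of length $m_n^{\,n}L_j$, called a \emph{rung}.
\item Put $a_{n+1}=y_k$.
\end{enumerate}
The vertices added in step (3) form the \emph{$n$-th ladder} and are called \emph{ladder vertices}. We suppress the dependence of $x_i$, $y_i$ and $k$ on $n$. All lengths are at least $4$. If an edge $e$ is incident to a ladder vertex $v_j$, then its index is at least $j$ and $e^+$ is a ladder vertex.

We view $\cN$ as a metric space in which $e$ is an interval of length $\ell_e$.

\begin{lemma}\label{lem:geometry}
The network $\cN$ is planar, has one end, and all its vertices have degree two or three. Every ball of radius $r\ge2$ has total length at most $25r$.
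\end{lemma}

\begin{proof}
The degrees can be read off from the construction. There is one end, because each ladder is finite, connected and attached to the ray $z_0,z_1,\dots$ at $z_n$. To draw $\cN$ in the plane, put this ray on a horizontal line. Draw the $n$-th ladder horizontally above the edge from $z_n$ to $z_{n+1}$, with the rail starting at $z_n$ below the rail starting at $a_n$. Its right end $a_{n+1}$ can then be joined to the upper rail of the next ladder without crossings.

Next, observe that for every $j$ at most four edges join $\{v_0,\dots,v_j\}$ to later vertices, namely one edge of the ray, at most two main edges of ladder vertices and at most one rung.

Let $B$ be a ball of radius $r$ and choose $j$ with $\Lambda_j\le r<\Lambda_{j+1}$. The ball meets each edge in a set of length at most $4r$. Edges of index at least $j+2$ have length at least $\Lambda_{j+1}^3>4r$, so none of them lies in $B$. As $B$ is connected, it either contains at most one vertex, or all its vertices are among $v_0,\dots,v_{j+1}$. In both cases, $B$ meets at most six edges of index larger than $j$. The edges of index at most $j$ have total length at most $r$, and the bound follows.
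\end{proof}

\section{Currents and voltages on the network}\label{sec:states}

In this section we study approximate solutions of the laws of Kirchhoff and Ohm on $\cN$. The error terms will be needed for the manifold.

Let $U$ and $\omega$ be non-negative functions on the vertices, and let $I$ be a real function on the edges. We think of $I_e$ as the current from $e^+$ to $e^-$. We call $(U,I,\omega)$ an \emph{admissible state} if $I$ and $\omega$ are bounded and if, for all but finitely many vertices $v$ and edges $e$,
\begin{gather}
J(v):=\sum_{e^+=v}I_e=\sum_{e^-=v}I_e,\tag{K}\label{eq:K}\\
\big|U(e^+)-U(e^-)-\lambda_eI_e\sg{1/q}\big|\le\omega(e^+)+\omega(e^-),\tag{O}\label{eq:O}
\end{gather}
where $\lambda_e$ are numbers such that $\lambda_e/\ell_e$ lies between two positive constants.

\begin{proposition}\label{prop:network}
Let $p\ne2$ and let $(U,I,\omega)$ be an admissible state.
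\begin{itemize}
\item[(a)] There is $C$ such that $U(e^\pm)\le C\Lambda_{j-1}$ whenever $e^+=v_j$ is a ladder vertex.
\item[(b)] If $\omega$ is summable over the ladder vertices, then $\sup_nU(a_n)<\infty$.
\end{itemize}
\end{proposition}

For the rest of the section, we fix $p\neq2$ and an admissible state. Constants $C$ may depend on both, but not on $i$, $j$ or $n$. All estimates are understood for sufficiently large $j$ and $n$. We set
\[
\alpha=\min\{q,1/q\},\qquad\eps_j=\frac{\Lambda_{j-1}}{L_j}=\Lambda_{j-1}^{-j}.
\]
The maps $t\mapsto t\sg{q}$ and $t\mapsto t\sg{1/q}$ are $\alpha$-H\"older continuous on bounded sets. Since $\eps_{j+1}\le\eps_j/2$, we have
\begin{equation}\label{eq:tail}
\sum_{l>j}\eps_l^\alpha\le C\eps_{j+1}^\alpha .
\end{equation}
As $I$ and $\omega$ are bounded, summing \eqref{eq:O} along main edges gives
\begin{equation}\label{eq:apriori}
U(v_j)\le C\Lambda_j .
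\end{equation}
If $y_i$ belongs to the $n$-th ladder and has main edge $e$ and rung $f$, we put $\delta_i=\lambda_e/\lambda_f$. Then
\begin{equation}\label{eq:delta}
C^{-1}m_n^{-n}\le\delta_i\le Cm_n^{-n}.
\end{equation}
We will also use that, for positive numbers $t_1,\dots,t_k$,
\begin{equation}\label{eq:product}
1-\sum_it_i\le\prod_i\frac1{1+t_i}\le\Big(\sum_it_i\Big)^{-1}.
\end{equation}

The next lemma says that almost no current enters the ladder vertices from later vertices. It is the only place where $p\ne2$ is used.

\begin{lemma}\label{lem:current}
For every ladder vertex $v_j$, we have $|J(v_j)|\le C\eps_{j+1}^\alpha$.
\end{lemma}

\begin{proof}
Consider the $n$-th ladder. For $1\le i\le k$, let $A_i$ be the current on the main edge of $y_i$, and let $A_{k+1}=J(a_{n+1})$. By \eqref{eq:K}, the rung of $y_i$ carries the current $A_{i+1}-A_i$, and
\begin{equation}\label{eq:JA}
J(y_i)=A_{i+1},\qquad J(x_i)=A_{k+1}-A_i,\qquad1\le i\le k.
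\end{equation}

Let $y_i=v_j$ have main edge $e$ and rung $f$. Subtracting the relations \eqref{eq:O} for $e$ and $f$, and applying \eqref{eq:apriori} to $e^-$ and $f^-$, we get
\[
\big|\lambda_fI_f\sg{1/q}-\lambda_eI_e\sg{1/q}\big|\le C\Lambda_{j-1}.
\]
We divide by $\lambda_f\ge L_j/C$ and use H\"older continuity to obtain $|I_f-\delta_i^qI_e|\le C\eps_j^\alpha$. Since $I_e=A_i$ and $I_e+I_f=A_{i+1}$, this gives
\begin{equation}\label{eq:split}
\Big|A_i-\frac{A_{i+1}}{1+\delta_i^q}\Big|\le C\eps_j^\alpha .
\end{equation}

Let $\gamma_n=\prod_{i=1}^k(1+\delta_i^q)^{-1}$. By \eqref{eq:K} at $a_n$, we have $J(a_n)=A_1$ for odd $n$, and $J(a_n)=J(x_1)=A_{k+1}-A_1$ for even $n$. Iterating \eqref{eq:split} therefore yields
\begin{equation}\label{eq:stage}
|J(a_n)|\le\tau_n|J(a_{n+1})|+C\sum_{v_l\text{ in ladder }n}\eps_l^\alpha,
\end{equation}
where $\tau_n=\gamma_n$ for odd $n$ and $\tau_n=1-\gamma_n$ for even $n$. In both cases $0\le\tau_n\le1$. By \eqref{eq:delta}, \eqref{eq:product} and the choice of $k$,
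\[
\tau_n\le Cm_n^{\,1-(1-q)n}\quad\text{for odd }n,\qquad
\tau_n\le Cm_n^{\,1-(q-1)n}\quad\text{for even }n.
\]
The first bound tends to zero if $q<1$, and the second one does if $q>1$. Hence $\prod_{n'\ge n}\tau_{n'}=0$ for every $n$. Since $J$ is bounded, iterating \eqref{eq:stage} shows that $|J(a_{n+1})|\le C\sum_l\eps_l^\alpha$, where the sum runs over all $v_l$ added after $a_{n+1}$.

Together with \eqref{eq:split}, this gives $|A_i|\le C\sum_{l\ge j}\eps_l^\alpha$ for $y_i=v_j$. Now $y_i$ is added after $x_i$, and $y_{i+1}$ is added after $y_i$. So the claim follows from \eqref{eq:JA} and \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Let $W=U+\omega$. Let $y_i=v_j$ have main edge $e$ and rung $f$. By \eqref{eq:O},
\begin{align*}
W(y_i)&\le W(y_{i-1})+\lambda_eI_e\sg{1/q}+2\omega(y_i),\\
W(y_i)&\le W(x_i)+\lambda_fI_f\sg{1/q}+2\omega(y_i).
\end{align*}
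We average these inequalities with weights in the ratio $1:\delta_i$ and use $\delta_i\lambda_f=\lambda_e$. Since $I_e+I_f=J(v_j)$, H\"older continuity and Lemma~\ref{lem:current} give
\[
\lambda_e\big|I_e\sg{1/q}+I_f\sg{1/q}\big|\le C\Lambda_j|J(v_j)|^\alpha\le C\beta_j,\qquad\beta_j:=\Lambda_j^{\,1-\alpha^2(j+1)}.
\]
The numbers $\beta_j$ are summable because $\Lambda_j\ge2$. If instead $v_j=x_i$, then its main edge $e$ carries the current $J(v_j)$, so that $\lambda_e|I_e|^{1/q}\le C\beta_j$. With $R(v_j)=2\omega(v_j)+C\beta_j$, we arrive at
\begin{equation}\label{eq:average}
\begin{aligned}
W(x_i)&\le W(x_{i-1})+R(x_i),\\
W(y_i)&\le\frac{W(y_{i-1})+\delta_iW(x_i)}{1+\delta_i}+R(y_i).
\end{aligned}
\end{equation}
As $R$ and $\omega$ are bounded, (a) follows from \eqref{eq:average} and \eqref{eq:apriori}.

For (b), let $R_n$ be the sum of $R$ over the $n$-th ladder, and let $\rho_n=\prod_{i=1}^k(1+\delta_i)^{-1}$. Induction along the ladder in \eqref{eq:average} gives
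\[
W(a_{n+1})=W(y_k)\le\rho_nW(y_0)+(1-\rho_n)W(x_0)+R_n.
\]
We estimate the coefficient of $W(z_n)$ by \eqref{eq:delta} and \eqref{eq:product}. For odd $n$, it is $1-\rho_n\le Ckm_n^{-n}=C/m_n$. For even $n$, it is $\rho_n\le Cm_n^{\,n}/k=C/m_n$. Moreover, $W(z_n)\le C2^{-n}m_n$ by \eqref{eq:apriori} and the definition of $m_n$. Thus,
\[
W(a_{n+1})\le W(a_n)+C2^{-n}+R_n .
\]
By assumption $\sum_nR_n<\infty$, and (b) follows.
\end{proof}

\begin{remark}
For $p=2$, we have $\gamma_n=\rho_n$ and hence $\tau_n\ge1-C/m_n$. So the estimate which keeps the voltage low along $(a_n)$ also allows a current to pass along this sequence. This is why the example does not conflict with the linear theory.
\end{remark}

\section{Estimates on the manifold}\label{sec:manifold}

In this section we thicken $\cN$ to a manifold and show that $p$-harmonic functions on it give rise to admissible states.

Fix $d\ge2$. On the sphere $S^d$ with two, respectively three, disjoint balls removed, fix a metric for which each boundary component has a collar isometric to $S^{d-1}\times[0,1]$. For each vertex $v$ of $\cN$, take a copy $P_v$ of the piece corresponding to its degree. For each edge $e$, take the tube $T_e=S^{d-1}\times[0,\ell_e]$. Gluing these pieces according to $\cN$ gives the manifold $(M,g)$. We write $Q_v$ for the union of $P_v$ with the adjacent parts of length one of the tubes.

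From now on, $M$ carries a metric which is bi-Lipschitz equivalent to $g$. The sets $Q_v$ are then uniformly bi-Lipschitz equivalent to one of two compact connected manifolds with boundary. Therefore, the following standard estimates hold with constants independent of $v$. The first is the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\int_{Q_v}|f|^p\le C\int_{Q_v}|\nabla f|^p
\end{equation}
for Lipschitz functions $f$ which vanish on at least half of the volume of $Q_v$. The second is the local boundedness estimate
\begin{equation}\label{eq:moser}
\sup_{P_v}|f|\le C_r\Big(\int_{Q_v}|f|^r\Big)^{1/r},\qquad r>0,
\end{equation}
for $f$ which is $p$-harmonic near $Q_v$, see \cite[Chapter~3]{HKM93}. From the same chapter, we use the maximum principle and the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\int\zeta^p|\nabla f|^p\le p^p\int|f|^p|\nabla\zeta|^p,
\end{equation}
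where $\zeta\ge0$ is Lipschitz with compact support in an open set on which $f$ is $p$-harmonic.

Let $u\ge0$ be $p$-harmonic outside a compact subset of $M$. We verify in Section~\ref{sec:proofs} that $M$ is $p$-parabolic, so Theorem~\ref{thm:flux} applies. We discard the finitely many vertices $v$ for which $Q_v$ or an adjacent tube meets $K'$, together with their edges. On these, the quantities defined below are set to zero. Constants may depend on $u$, $p$ and the metric. We put
\[
U(v)=\min_{P_v}u,\qquad\omega_0(v)=\osc_{P_v}u .
\]

The flux bound first gives bounded oscillation. The truncation argument is familiar from equations with measure data, cf.\ \cite{BBG95}.

\begin{lemma}\label{lem:osc}
We have $\omega_0(v)\le C$ and $\omega_0(v)^p\le C\int_{Q_v}|\nabla u|^p$.
\end{lemma}

\begin{proof}
Let $c$ be a median of $u$ on $Q_v$. For $t>0$, we apply \eqref{eq:poincare} to $\min\{(u-c)_\pm,t\}$. By Theorem~\ref{thm:flux},
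\[
t^p\vol\big(Q_v\cap\{|u-c|\ge t\}\big)\le C\Phi t .
\]
So this volume is at most $Ct^{-q}$, which implies $\int_{Q_v}|u-c|^{q/2}\le C$. The first claim follows from \eqref{eq:moser} with $r=q/2$. The second follows from \eqref{eq:moser} with $r=p$ and \eqref{eq:poincare} applied to $(u-c)_\pm$.
\end{proof}

We define the current through a tube by
\[
I_e=\int_{T_e}|\nabla u|^{p-2}\langle\nabla u,\nabla\varphi\rangle,
\]
where $\varphi$ is a Lipschitz function on $T_e$ which equals $0$ on the end at $P_{e^-}$ and $1$ on the end at $P_{e^+}$. By \eqref{eq:weak}, the value does not depend on $\varphi$.

\begin{lemma}\label{lem:state}
There is $C_0$ such that $(U,I,C_0\omega_0)$ is an admissible state.
\end{lemma}

\begin{proof}
Testing \eqref{eq:weak} with a function which equals $1$ on $P_v$ and decreases to $0$ along the adjacent tubes gives \eqref{eq:K}. By Lemma~\ref{lem:osc}, the function $\omega_0$ is bounded. It remains to prove \eqref{eq:O} and the boundedness of $I$.

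Fix $e$ and set $D=U(e^+)-U(e^-)$ and $\sigma=\omega_0(e^+)+\omega_0(e^-)$. The maximum principle gives $\osc_{T_e}u\le|D|+\sigma$. Let $T'$ be the middle third of $T_e$. Applying \eqref{eq:cacc} to $u-\min_{T_e}u$, we get
\[
\int_{T'}|\nabla u|^p\le C(|D|+\sigma)^p\,\ell_e^{-q}.
\]
We choose $\varphi$ to increase linearly from $0$ to $1$ on $T'$, so that $\int|\nabla\varphi|^p\le C\ell_e^{-q}$. H\"older's inequality then yields
\begin{equation}\label{eq:upper}
\ell_e|I_e|^{1/q}\le C(|D|+\sigma).
\end{equation}
If $|D|\le2\sigma$, this shows that $|I_e|\le C$ and that \eqref{eq:O} holds with $\lambda_e=\ell_e$, provided $C_0$ is large.

Suppose that $D>2\sigma$. Let $s=\max_{P_{e^-}}u$ and $t=U(e^+)$, so that $t-s\ge D/2>0$. We now choose $\varphi=\min\{(u-s)_+,t-s\}/(t-s)$ and obtain
\[
I_e=\frac1{t-s}\int_{T_e\cap\{s<u<t\}}|\nabla u|^p=(t-s)^q\int_{T_e}|\nabla\varphi|^p .
\]
By Theorem~\ref{thm:flux}, the middle expression is at most $\Phi$. H\"older's inequality along the segments $\{\xi\}\times[0,\ell_e]$, $\xi\in S^{d-1}$, gives $\int_{T_e}|\nabla\varphi|^p\ge C^{-1}\ell_e^{-q}$. Together with \eqref{eq:upper}, we find
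\[
0<I_e\le\Phi,\qquad C^{-1}D\le\ell_eI_e^{1/q}\le CD.
\]
So \eqref{eq:O} holds with $\lambda_e=D/I_e^{1/q}$. The case $D<-2\sigma$ follows by exchanging the ends of the tube.
\end{proof}

\begin{lemma}\label{lem:summable}
If $p\ne2$, then $\omega_0$ is summable over the ladder vertices.
\end{lemma}

\begin{proof}
Let $v_j$ be a ladder vertex. Let $\zeta$ equal $1$ on $Q_{v_j}$ and decrease linearly to $0$ along the remaining parts of the adjacent tubes. By Lemma~\ref{lem:osc} and \eqref{eq:cacc},
\[
\omega_0(v_j)^p\le C\sum_{e\ni v_j}\ell_e^{-q}\sup_{T_e}u^p .
\]
Each of the at most three edges in this sum has an index $l\ge j$ such that $v_l$ is a ladder vertex. Lemma~\ref{lem:state}, Proposition~\ref{prop:network}(a), the boundedness of $\omega_0$ and the maximum principle give $\sup_{T_e}u\le C\Lambda_{l-1}$. Since $\ell_e\ge\Lambda_{l-1}^{\,l+1}$, the corresponding term is at most $C\Lambda_{l-1}^{\,p-q(l+1)}$. Hence $\omega_0(v_j)^p\le C2^{-qj}$ for large $j$.
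\end{proof}

\section{Proofs of Theorem~\ref{thm:manifold}, Theorem~\ref{thm:graph} and Corollary~\ref{cor:ancona}}\label{sec:proofs}

For $p=2$, we use two known results. On a non-compact parabolic Riemannian manifold, the complement of any non-polar compact set carries a positive harmonic function which tends to infinity \cite{HN13}. On an infinite, connected, locally finite recurrent graph, there is a non-negative function which vanishes at a given vertex, is harmonic elsewhere and tends to infinity \cite{NP25}.

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Let $(M,g)$ be the manifold of Section~\ref{sec:manifold}, and choose a point in $P_{a_n}$, again denoted by $a_n$. The manifold is glued from cylinders and copies of two compact pieces. So it is complete and has bounded curvature and positive injectivity radius. As $M$ is not compact, this implies the lower volume bound. The map $M\to\cN$ which collapses the sets $P_v$ and the cross sections of the tubes is $1$-Lipschitz. Hence Lemma~\ref{lem:geometry} gives the upper volume bound, and it shows that $M$ has one end.

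The upper volume bound is preserved under a bi-Lipschitz change of the metric. For fixed $o\in M$, the functions $\eta_k=\min\{1,(2-\operatorname{dist}(o,\cdot)/k)_+\}$ therefore satisfy $\int|\nabla\eta_k|^p\le Ck^{1-p}$. This proves (a).

Statement (b) follows from Lemmas~\ref{lem:state} and~\ref{lem:summable} and Proposition~\ref{prop:network}(b), since $u\le U(a_n)+C$ on $P_{a_n}$ for large $n$.

An Evans potential is non-negative outside a compact set. So by (b), there is none for $p\ne2$. For $p=2$, there is one by (a) and \cite{HN13}. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $\Gamma$ arise from $\cN$ by replacing each edge $e$ by a path with $\ell_e$ edges. The geometric statements follow from Lemma~\ref{lem:geometry}, and (a) follows as above.

Let $p\ne2$ and let $u\ge0$ be $p$-harmonic outside a finite set. For all but finitely many $e$, the quantity $b(x,y)(u(x)-u(y))\sg{q}$ takes the same value $I_e$ for all consecutive vertices $x,y$ of the path from $e^+$ to $e^-$. Summing along the path gives
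\[
u(e^+)-u(e^-)=\lambda_eI_e\sg{1/q},\qquad\lambda_e=\sum b(x,y)^{-1/q},
\]
and $\lambda_e$ is comparable to $\ell_e$. For the remaining edges, we set $I_e=0$. The equation $\cL_pu(v)=0$ gives \eqref{eq:K} at all but finitely many vertices of $\cN$. Finally, let $\{x,y\}$ be an edge of $\Gamma$ outside $K'$ with $u(y)<u(x)$. Theorem~\ref{thm:flux} with $s=u(y)$ and $t=u(x)$ yields
\[
b(x,y)\big(u(x)-u(y)\big)^q\le\Phi .
\]
So $I$ is bounded and $(u,I,0)$ is an admissible state. Now (b) follows from Proposition~\ref{prop:network}(b). Applying it to the positive part of an Evans potential shows that there is none for $p\ne2$, while for $p=2$ there is one by \cite{NP25}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ancona}]
Join the vertex $v_0$ of $\Gamma$, which has degree two, to the root of an infinite binary tree. Let $\eta$ have compact support and equal $1$ at this root. Averaging over the rays of the tree and using H\"older's inequality, we get
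\[
1\le\|\nabla\eta\|_p\Big(\sum_{k\ge1}2^k\,2^{-kp/q}\Big)^{q/p}.
\]
The series converges, so the graph is not $p$-parabolic.

The restrictions of $f$ and $u$ to $\Gamma$ are $p$-harmonic outside a finite set. We apply Theorem~\ref{thm:flux} to $f$ on $\Gamma$ with $K'\neq\emptyset$, $s=0$ and $t=\min_{K'}f>0$. Then $\Phi(t)=0$, so $\min\{f,t\}$ is constant and $f\ge t$ on $\Gamma$. On the other hand, $u(a_n)$ is bounded by Theorem~\ref{thm:graph}. Hence $\inf_nf(a_n)/u(a_n)>0$.
\end{proof}

\end{document}
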